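\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sm}{{\mathbb S}}
\newcommand{\sQ}{{}^*\Q}
\newcommand{\sR}{{}^*\R}
\newcommand{\sZ}{{}^*\Z}
\DeclareMathOperator{\Ht}{Ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Diophantine pairs]{Point--line incidences, derivations from Vojta's inequality, and Diophantine pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two distinct positive integers $a,b$ form a {\em Diophantine pair} if $ab+1$ is a square. The first $N$ integers contain about $N\log N$ such pairs. We show that the largest number of Diophantine pairs in an arbitrary set of $N$ positive integers is $N^{4/3+o(1)}$, and that the same holds for $ab+n$ with any fixed $n\ne0$. For the lower bound we realize every finite configuration of rational points and lines by Diophantine pairs. The upper bound rests on Vojta's height inequality, a proof of which was announced this year. We use it to differentiate solutions of Diophantine equations, and deduce that a set with too many pairs must contain a configuration of points and lines forbidden by the Szemer\'edi--Trotter theorem.
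\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero integer $n$. Two distinct positive integers $a,b$ form a {\em $D(n)$-pair} if $ab+n$ is a square. When $n=1$ one speaks of a {\em Diophantine pair}, and $m$ integers any two of which form such a pair are a {\em Diophantine $m$-tuple}. Inside the interval $[1,N]$ these objects are now well understood. Dujella~\cite{dujella} found that the pairs and the triples both have order of magnitude $N\log N$, and Martin and Sitar~\cite{MS} obtained an asymptotic formula, of order $N^{1/3}\log N$, for the quadruples. There are no quintuples, by a theorem of He, Togb\'e, and Ziegler~\cite{HTZ}. Dujella, Kazalicki, and Slijep\v cevi\'c~\cite{DKS} have just shown that a quadruple is determined by its three smallest elements.

Far less is known when the interval is replaced by an arbitrary set. Let $F_n(N)$ be the largest number of $D(n)$-pairs contained in a set of $N$ positive integers. Bugeaud and Gyarmati~\cite{BG} proved that $F_1(N)\le 0.4N^2$; by Tur\'an's theorem, the absence of quintuples lowers the constant to~$\frac38$. In the other direction, Batta, Hajdu, and Pongr\'acz~\cite{BHP} found sets that beat the interval by a power of $\log N$. These results leave the exponent of $N$ anywhere between $1$ and~$2$. Our main result determines it.

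\begin{theorem}\label{main thm}
For every nonzero integer $n$, every $\ep>0$, and every $N\ge3$,
\[
  N^{4/3}\ll F_n(N)\ll_{n,\ep} N^{4/3+\ep}.
\]
\end{theorem}

The upper bounds in this paper use Vojta's height inequality for rational points, stated below as Theorem~\ref{vojta thm}. This inequality was conjectured in~\cite{vojta}. A formalized proof of a stronger version was announced in 2026~\cite{OAI}; see \cite[Appendix~A]{manin} for a discussion of its statement. We take that recent result as given. A reader who prefers not to should regard our upper bounds as conditional on Vojta's main conjecture over~$\Q$. The lower bound is independent of it. We do not know whether the $\ep$ can be removed, and we make no claim of effectivity.

The familiar consequences of Vojta's inequality do not reach the exponent $\frac43$. The common partners of four integers correspond to points on a curve of genus~$5$, so the uniformity theorem of Caporaso, Harris, and Mazur~\cite{CHM} bounds their number. The K\H ov\'ari--S\'os--Tur\'an theorem then gives only $F_n(N)\ll N^{7/4}$.

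The proof of Theorem~\ref{main thm} needs two tools. The first explains where the exponent comes from, and is established in Section~\ref{incidence section}.

\begin{theorem}\label{embedding thm}
Let $n\ne0$, and let finitely many points and lines in $\Q^2$ be given. One can attach positive integers $a_p$ to the points and $b_\ell$ to the lines, all distinct, so that $a_pb_\ell+n$ is a square whenever $p$ lies on~$\ell$.
\end{theorem}

The second tool is Proposition~\ref{derivation prop}. Roughly, it says that when a system of equations with large coefficients has unboundedly many solutions of polynomial size, one of them can be differentiated: there is a nonzero derivation that kills the coefficients, takes integers to integers, and hardly increases their size. The idea has several precedents. Fibered powers were used to obtain uniformity in~\cite{CHM}. Arithmetic substitutes for derivatives appear in Vojta's tautological conjecture~\cite{vojta2} and, by way of the geometry of numbers, in work of Pasten~\cite{pasten}. Closest to us is~\cite{bourgain}, where logarithmic derivatives are obtained from Vojta's inequality on a fibered power in order to study lattice points on circles. In Section~\ref{derivation section} we prove the version that we need.

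This tool also gives the correct order of magnitude in two companion problems. Call an integer a {\em higher power} if it equals $r^m$ for some integers $r\ge1$ and $m\ge3$. For a single exponent $m$, the bounds in~\cite{BG} for the number of pairs with $ab+1=r^m$ are $O(N^{5/3})$ when $m=3$ and $O(N^{3/2})$ when $m\ge4$.

\begin{theorem}\label{companion thm}
Any set of $N$ positive integers contains
\begin{enumerate}
\item[(a)] $O_n(N)$ pairs $a<b$ for which $ab+n$ is a higher power;
\item[(b)] $O(N)$ Diophantine quadruples;
\item[(c)] $O_\ep(N^{4/3+\ep})$ Diophantine triples.
\end{enumerate}
The bounds in {\rm(a)} and {\rm(b)} are best possible.
\end{theorem}

Theorems~\ref{main thm} and~\ref{companion thm} are proved in Section~\ref{main section}. One computation with heights, which translates Vojta's inequality into a statement about lattices, is postponed to Section~\ref{covolume section}. From now on implied constants may depend on~$n$.

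\section{Point--line incidences among the integers}
\label{incidence section}

Here we prove Theorem~\ref{embedding thm} and the lower bound in Theorem~\ref{main thm}. We first turn incidences into determinants equal to~$1$. A quadratic form converts these into pairs of rational numbers, and the Chinese remainder theorem removes the denominators.

\subsection{A quadratic identity}

By the {\em discriminant} of the form $aX^2+2xXY+bY^2$, or of the polynomial $b+2xT+aT^2$, we mean $x^2-ab$. A linear substitution multiplies it by the square of the determinant. Hence if $Q$ has discriminant $n$ and associated bilinear form $B$, then
\begin{equation}\label{identity}
  Q(u)Q(v)+n\det(u,v)^2=B(u,v)^2 .
\end{equation}

\begin{lemma}\label{progression lemma}
For every $J\ge1$ there are positive integers $d_0$ and $q$ such that the numbers $d_j=d_0+jq$, for $1\le j\le J$, have the following properties. They are pairwise coprime; $d_j$ is coprime to $mq$ for $1\le m\le j$; and $n$ is a square modulo~$d_j^2$.
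\end{lemma}

\begin{proof}
If $n$ is a square, take $d_0=1$ and $q=J!$. In general we use the theorem of Green and Tao~\cite{GT} that a set of primes of positive relative density contains arbitrarily long arithmetic progressions. Take $d_0,\dots,d_J$ to be primes congruent to $1$ modulo $8|n|$. The first two properties hold because the $d_j$ are distinct primes with $d_j>jq$. The third follows from quadratic reciprocity and Hensel's lemma.
\end{proof}

\subsection{Clearing the denominators}

\begin{proof}[Proof of Theorem~\ref{embedding thm}]
After a linear change of coordinates, no line is vertical. Apply a scaling $(x,y)\mapsto(Lx,L^2y)$ and then a map $(x,y)\mapsto(x,y+L'x+L'')$. In this way we may assume that every point is $(x,y)\in\Z^2$ with $y>0$, and that every line is $y=mx+c$ with $m$ and $c$ positive integers. Let $K$ be an integer exceeding all the intercepts~$c$, so that distinct lines have distinct indices $j=c+Km$. Apply Lemma~\ref{progression lemma} with $J$ at least the largest index, and define
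\[
  u_p=(x-K,\ d_0+qy), \qquad v_\ell=\frac1{d_j}\,(1,\ qm).
\]
When $p$ lies on $\ell$,
\[
  \det(v_\ell,u_p)=\frac{d_0+q(y-mx+Km)}{d_j}=1 .
\]

For an integer $M$, let $Q(X,Y)=(X+MY)^2-nY^2$, a form of discriminant~$n$. Put $a_p=Q(u_p)$, which is an integer, and
\[
  b_\ell=Q(v_\ell)=\frac{(1+qmM)^2-n(qm)^2}{d_j^2}.
\]
Choose $\rho_j$ with $\rho_j^2\equiv n\pmod{d_j^2}$. Then $b_\ell$ is an integer provided that $1+qmM\equiv\rho_jqm\pmod{d_j^2}$. Each of these congruences for $M$ is soluble, and their moduli are pairwise coprime, so they have arbitrarily large common solutions.

The vectors $u_p$ and $v_\ell$ are all distinct and have positive second coordinates. Since $Q(X,Y)=Y^2M^2+2XYM+(X^2-nY^2)$, the numbers $a_p$ and $b_\ell$ are distinct and positive once $M$ is large. Finally, if $p$ lies on $\ell$, then by~\eqref{identity} the integer $a_pb_\ell+n$ is the square of a rational number, and so of an integer.
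\end{proof}

Now take the integer points with $1\le x\le L$ and $1\le y\le2L^2$, and the lines with $1\le m\le L$ and $1\le c\le L^2$. These $3L^3$ objects have $L^4$ incidences. Therefore
\begin{equation}\label{lower bound}
  F_n(N)\ge\big\lfloor (N/3)^{1/3}\big\rfloor^4 .
\end{equation}

\section{Derivations from Vojta's inequality}
\label{derivation section}

We start by restating Vojta's inequality as a bound for the covolume of a lattice of tangent vectors. Applying that bound to many solutions at once gives a version in which chosen parameters are held constant. The section ends with two quick applications.

\subsection{Tangent lattices}

\begin{theorem}[Vojta's inequality~\cite{vojta,OAI}]\label{vojta thm}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\Q$, with canonical divisor $K_X$. Let $D$ be a simple normal crossings divisor on $X$, with Weil function $\lambda_D$ at the real place, and let $L$ be an ample divisor. For every $\ep>0$,
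\[
  \lambda_D(P)+h_{K_X}(P)\le\ep h_L(P)+O(1)
\]
for all $P\in X(\Q)$ outside a proper Zariski-closed subset.
\end{theorem}

The {\em height} of a fraction $u/w$ in lowest terms is $\Ht(u/w)=\max\{|u|,|w|\}$. The height of a tuple is the product of the heights of its entries. Let $P=(x_1,\dots,x_s)\in\Q^s$, and let $w_i$ be the denominator of $x_i$. We attach to $P$ a lattice and a Euclidean norm:
\[
  \Lambda_P=\bigoplus_{i=1}^s w_i^{-2}\Z, \qquad
  \|\xi\|_P^2=\sum_{i=1}^s\frac{\xi_i^2}{\max\{1,|x_i|\}^2}.
\]
For a subspace $\mathcal T$ of $\Q^s$, let $V(P,\mathcal T)$ be the covolume of $\Lambda_P\cap\mathcal T$ in $\mathcal T\otimes\R$ with respect to this norm. The next lemma is deduced from Theorem~\ref{vojta thm} in Section~\ref{covolume section}.

\begin{lemma}\label{covolume lemma}
Let $Y\subset\mathbb A^s$ be a geometrically irreducible variety over $\Q$ of positive dimension, and let $\ep>0$. Then $V(P,T_PY)\ll_{Y,\ep}\Ht(P)^\ep$ for all $P\in Y(\Q)$ outside a proper Zariski-closed subset of~$Y$.
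\end{lemma}

\subsection{Small and moderate numbers}

It is convenient to treat a sequence of counterexamples as a single object. Let $\sZ\subset\sQ\subset\sR$ be the ultrapowers with respect to a nonprincipal ultrafilter on the natural numbers. Heights, denominators, and covolumes extend to them termwise, and an {\em internal} set is an ultraproduct of ordinary sets. Besides \L o\'s's theorem we use countable saturation: countably many internal sets have a common element if every finite number of them do. In particular, an infinite internal set is uncountable.

Fix $H\in\sR$ larger than every real number. Write $X\lesssim Y$ if $|X|\le H^\ep Y$ for every real $\ep>0$; for a polynomial $X$, the notation applies to each coefficient. Call $x\in\sQ$
\begin{itemize}
\item {\em moderate} if $\Ht(x)\le H^C$ for some real $C$;
\item {\em small} if $\Ht(x)\lesssim1$;
\item an {\em almost integer} if its denominator is $\lesssim1$.
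\end{itemize}
The moderate numbers form a field, and the small numbers form a subfield~$\Sm$. By the rational root test, an element of $\sQ$ that is algebraic over $\Sm$ lies in~$\Sm$. The almost integers form a ring containing~$\Sm$. An almost integer that is $\lesssim1$ is small, and one that is $\lesssim1/H$ is zero.

Let $k\subset\sQ$ be a finitely generated field and $Z\subset\mathbb A^s$ an irreducible $k$-variety. A point $P\in Z(\sQ)$ is {\em generic} if it lies in no proper $k$-closed subset. In that case we identify $k(Z)$ with $k(P)$, and $T_PZ$ with the space of $k$-derivations $\partial\colon k(P)\to\sQ$. Let $f=(f_1,\dots,f_t)$ be a list of elements of $k(Z)$ that includes the coordinates. At any smooth point $P$ where $f$ is regular, put
\[
  V(P;f)=V\big(f(P),\,df(T_PZ)\big).
\]
For generic $P$, this is the covolume of the lattice of derivations $\partial$ with $(\partial f_i)_i\in\Lambda_{f(P)}$. We call these derivations {\em integral}. Note that an integral derivation has $\partial f_i\in\sZ$ whenever $f_i(P)\in\sZ$.

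\subsection{Holding the parameters constant}

\begin{proposition}\label{derivation prop}
Let $E\subset\sQ^s$ be an infinite internal set of points with moderate coordinates, and let $k_0$ be a finitely generated field of moderate numbers. There are a finitely generated field $k\supset k_0$ of moderate numbers, and an irreducible $k$-variety $Z\subset\mathbb A^s$ containing infinitely many points of $E$, with the following property. For every list $f$ as above, some $P\in E$ is a generic point of $Z$ and satisfies $V(P;f)\lesssim1$.

In particular, if $\dim Z=1$, then there is a nonzero integral derivation $\partial$ at $P$ with $\partial f_i\lesssim\max\{1,|f_i(P)|\}$ for all~$i$.
\end{proposition}

\begin{proof}
Among all pairs $(k,Z)$ of this kind with $E\cap Z$ infinite, choose one for which $r=\dim Z$ is least. Then $r\ge1$. If $k'\supset k$ is any finitely generated field of moderate numbers, then some point of $E\cap Z$ has transcendence degree $r$ over~$k'$. Indeed, there are only countably many $k'$-varieties of dimension less than $r$, each contains finitely many points of $E$, and $E\cap Z$ is uncountable.

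Fix $f$ and a positive integer $j$. Choose $P_1,\dots,P_j\in E\cap Z$ in turn so that $P_i$ has transcendence degree $r$ over $k(P_1,\dots,P_{i-1})$. Each $P_i$ is a generic point of~$Z$. Let $\kappa=(\kappa_1,\dots,\kappa_e)$ generate $k$, and consider the point
\[
  R=\big(\kappa,f(P_1),\dots,f(P_j)\big)
\]
and its Zariski closure $Y$ over~$\Q$. Since $\Q$ is algebraically closed in $\sQ$, the variety $Y$ is geometrically irreducible. The point $R$ is moderate and lies in no proper closed subset of $Y$ defined over~$\Q$. Lemma~\ref{covolume lemma}, with $\ep$ small enough, therefore gives $V(R,T_RY)\le H$.

Let $\mathcal T_0\subset T_RY$ be the subspace on which the first $e$ coordinates vanish. It is the space of $k$-derivations of $k(P_1,\dots,P_j)$, so it has dimension~$jr$. It is contained in the orthogonal sum of the spaces $df(T_{P_i}Z)$, and hence equals that sum. Thus
\[
  V(R,\mathcal T_0)=\prod_{i=1}^jV(P_i;f).
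\]
The quotient $V(R,T_RY)/V(R,\mathcal T_0)$ is the covolume of the projection of $\Lambda_R\cap T_RY$ to the orthogonal complement of~$\mathcal T_0$. This projection does not alter the first $e$ coordinates. The projected lattice therefore has rank at most $e$, and its nonzero vectors have length at least $\Ht(\kappa)^{-2}$. By Minkowski's theorem its covolume is $\gg_e\Ht(\kappa)^{-2e}$. We conclude that $V(R,\mathcal T_0)\le H^C$ with $C$ independent of $j$, and so $V(P_i;f)\le H^{C/j}$ for some~$i$.

Being generic amounts to countably many internal conditions on $P$, and so does satisfying $V(P;f)\le H^{C/j}$ for every~$j$. We have shown that any finite number of these conditions can be met in $E\cap Z$, and saturation supplies a point that meets them all. When $r=1$ the covolume is the length of a generator of the lattice, which gives the last assertion.
\end{proof}

\subsection{Pairs of unequal size, and higher powers}

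\begin{lemma}\label{unequal lemma}
Let $0<\delta<1$. For every positive integer $b$, there are $O_\delta(1)$ positive integers $a\le b^{1-\delta}$ for which $ab+n$ is a square.
\end{lemma}

\begin{proof}
Otherwise we obtain an infinite $b\in\sZ$ and an infinite internal set $E$ of solutions $(a,x)$ of $ab+n=x^2$ with $1\le a\le b^{1-\delta}$. Apply Proposition~\ref{derivation prop} with $H=b$ and $k_0=\Q(b)$, taking for $f$ the coordinates. The variety $Z$ is a curve with function field $k(x)$. We get $\partial a,\partial x\in\sZ$ with
\[
  b\,\partial a=2x\,\partial x, \qquad \partial x\ne0, \qquad \partial x\lesssim b^{1-\delta/2}.
\]
But $x^2\equiv n\pmod b$, so $b$ divides $2n\,\partial x$. This is impossible.
\end{proof}

\begin{lemma}\label{power lemma}
For every positive integer $b$, there are $O(1)$ positive integers $a<b$ for which $ab+n$ is a higher power.
\end{lemma}

\begin{proof}
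Every higher power has the form $u^3v^e$ with $u,v\ge1$ and $e\in\{3,4,5\}$. If the lemma fails, we obtain a value of $e$, an infinite $b=H$, and an infinite internal set of solutions $(a,u,v)$ of $ab+n=u^3v^e$ with distinct values of $a<b$. They satisfy $uv\lesssim b^{2/3}$, and $\gcd(b,u^3v^e)$ divides~$n$. Apply Proposition~\ref{derivation prop} as before. Every derivation satisfies
\[
  b\,\partial a=u^2v^{e-1}(3v\,\partial u+eu\,\partial v).
\]
If $\dim Z=1$, then $a$ is transcendental over $k$, so the derivation supplied by the proposition has $\partial a\ne0$. The expression in parentheses is then at least $b/|n|$ in absolute value, although it is $\lesssim uv$. If $\dim Z=2$, then the pairs $(\partial u,\partial v)$ coming from integral derivations lie in a sublattice of $\sZ^2$ of index at least $b/(3|n|)$. Hence $V(P;f)\ge b/(3|n|uv)$, which is not $\lesssim1$. Both cases are contradictory.
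\end{proof}

\section{Diophantine pairs}
\label{main section}

We regard the $D(n)$-pairs as the edges of a graph on the positive integers. The {\em root} of the edge $\{a,b\}$ is $\sqrt{ab+n}$. By Lemma~\ref{unequal lemma}, the edges that matter join integers in a common interval $[H,H^{1+\delta}]$.

Given $H\ge2$ and $\eta>0$, we say that two distinct edges $\{a,b\}$ and $\{b,c\}$, with roots $x$ and $z$, are {\em linked at~$b$} if one of the two fractions
\[
  \frac{x+z}b, \qquad \frac{x-z}b
\]
has height at most~$H^\eta$. The exponent $\frac43$ will arise twice. Where edges are not linked, a path of length three is nearly determined by its ends. Where they are linked, the graph comes locally from points and lines.

\subsection{Paths of length three}

By a {\em path} we mean four distinct integers $a,b,c,d$ with
\begin{equation}\label{path}
  ab+n=x^2, \qquad bc+n=z^2, \qquad cd+n=y^2
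\end{equation}
for some nonnegative integers $x,z,y$.

\begin{proposition}\label{path prop}
For every $\eta>0$ there are $0<\delta\le1$ and $C$ such that, for all $H\ge2$ and all $a$ and $d$, there are at most $C$ paths $a,b,c,d$ in $[H,H^{1+\delta}]$ whose first two edges are not linked at~$b$.
\end{proposition}

Suppose that this fails for some~$\eta$. Take counterexamples with $\delta=1/j$ and $C=j$, and pass to the ultraproduct. We obtain an infinite $H$, elements $a,d\in\sZ$, and an infinite internal set $E$ of solutions $(b,c,x,y,z)$ of~\eqref{path}. At every point of $E$, the numbers $a,b,c,d$ are distinct, each $w\in\{a,b,c,d,x,y,z\}$ satisfies $H\lesssim w\lesssim H$, and
\begin{equation}\label{not small}
  \text{neither } (x+z)/b \text{ nor } (x-z)/b \text{ is small}.
\end{equation}
Let $k$ and $Z$ be given by Proposition~\ref{derivation prop}, with $k_0=\Q(a,d)$. We keep this notation for the rest of the subsection.

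\begin{lemma}\label{curve lemma}
The variety $Z$ is a curve, and $x$ and $y$ are both transcendental over~$k$.
\end{lemma}

\begin{proof}
Take for $f$ the coordinates, and let $P$ be the resulting point. For a $k$-derivation $\partial$, put $\alpha=\partial x/a$ and $\beta=\partial y/d$. Differentiating~\eqref{path} gives
\begin{equation}\label{linearized}
  \partial b=2x\alpha, \qquad \partial c=2y\beta, \qquad z\,\partial z=cx\alpha+by\beta .
\end{equation}
So $\partial$ is determined by $(\alpha,\beta)$, and $\dim Z\le2$. If $\partial$ is integral, then $2n\alpha=x\,\partial b-2b\,\partial x$ lies in $\sZ$, and so does $2n\beta$. Moreover
\begin{equation}\label{congruence}
  cx(2n\alpha)+by(2n\beta)\equiv0\pmod z .
\end{equation}

Let $g=\gcd(x,z)$. Then $g^2$ divides $z^2-x^2=b(c-a)$, while $\gcd(g^2,b)$ divides~$n$. Thus $g^2$ divides the nonzero integer $n(c-a)$. Since $\gcd(z,c)$ also divides $n$, we obtain the first of the bounds
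\begin{equation}\label{gcd}
  H^{1/2}\lesssim\frac z{\gcd(z,cx)}, \qquad H^{1/2}\lesssim\frac z{\gcd(z,by)},
\end{equation}
and the second follows by symmetry.

If $\dim Z=2$, then \eqref{congruence} confines $(2n\alpha,2n\beta)$ to a sublattice of $\sZ^2$ of index at least $z/\gcd(z,cx)$. The squared norm of $\partial$ is at least $(a\alpha/x)^2+(d\beta/y)^2$. Hence $H^{1/2}\lesssim V(P;f)$, a contradiction.

So $\dim Z=1$, and there is a nonzero integral derivation with $\alpha,\beta\lesssim1$. If one of $\alpha,\beta$ vanished, then \eqref{congruence} and~\eqref{gcd} would force the other to vanish too. Therefore $\partial x$ and $\partial y$ are both nonzero.
\end{proof}

On a curve we may differentiate repeatedly. At a point of $E$, define
\[
  Q_1(X)=b+2xX+aX^2, \qquad Q_2(Y)=c+2yY+dY^2 .
\]
Both polynomials have discriminant~$n$.

\begin{lemma}\label{jet lemma}
At some point of $E$ there are polynomials $\psi=y_1T+\dots+y_4T^4$ and $\zeta=z+z_1T+\dots+z_4T^4$ such that the $y_j$ are small, $y_1\ne0$, the $z_j$ are almost integers with $z_j\lesssim H$, and
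\begin{equation}\label{series}
  \zeta^2\equiv Q_1(T)Q_2(\psi)+n\pmod{T^5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the $k$-derivation of $k(Z)$ with $\mathcal Dx=a$. Define
\[
  y_j=\frac{\mathcal D^jy}{j!\,d}\quad(1\le j\le4), \qquad z_j=\frac{\mathcal D^jz}{j!}\quad(0\le j\le4).
\]
By Lemma~\ref{curve lemma}, $y_1\ne0$. Apply Proposition~\ref{derivation prop} to the list formed by these functions and the coordinates. The resulting derivation is $\partial=\alpha\mathcal D$ with $\alpha=\partial x/a\ne0$. As in the previous proof, $\alpha$ and $\beta=\partial y/d$ are small, and hence so is $y_1=\beta/\alpha$.

We have $y_{j+1}=\partial y_j/((j+1)\alpha)$ and $z_{j+1}=\partial z_j/((j+1)\alpha)$. For each function $w$ in our list, the denominator of $\partial w$ divides the square of the denominator of $w$, and $\partial w\lesssim\max\{1,|w|\}$. The assertions about $y_j$ and $z_j$ follow by induction.

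Finally, $w\mapsto\sum_j(\mathcal D^jw)T^j/j!$ is a homomorphism of $k$-algebras. Modulo $T^5$, it sends $x$, $y$, $z$ to $x+aT$, $y+d\psi$, $\zeta$. It therefore sends $b=(x^2-n)/a$ to $Q_1(T)$, and $c$ to $Q_2(\psi)$. Applying it to $z^2=bc+n$ gives~\eqref{series}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{path prop}]
We work at the point given by Lemma~\ref{jet lemma} and contradict~\eqref{not small}. The first step is to show that $\zeta$ is bilinear in $T$ and~$\psi$. The polynomial
\[
  S(X,Y)=\frac{(x+aX)(y+dY)}{\sqrt{ad}}\in\sR[X,Y]
\]
satisfies $S\lesssim H$ and $S^2=(Q_1(X)+n/a)(Q_2(Y)+n/d)$, so that
\begin{equation}\label{near square}
  S^2-Q_1(X)Q_2(Y)\lesssim1 .
\end{equation}
Put $\sigma=S(T,\psi)$ and compute modulo~$T^5$. By \eqref{series} and~\eqref{near square}, $(\zeta-\sigma)(\zeta+\sigma)\lesssim1$. Also $\zeta+\sigma\lesssim H$, and its constant term is at least~$z$, so its inverse is $\lesssim1/H$. Hence
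\begin{equation}\label{close}
  \zeta-\sigma\lesssim1/H .
\end{equation}
Consider any linear functional on $\Sm[T]/(T^5)$ that kills $1,T,\psi,T\psi$, and extend it $\sR$-linearly. It kills $\sigma$, so its value at $\zeta$ is an almost integer that is $\lesssim1/H$, and must be zero. It follows that
\[
  \zeta\equiv G(T,\psi)\pmod{T^5}
\]
for some $G\in\sQ[X,Y]$ of degree at most one in each variable. There are now two cases.

\smallskip
{\em Case 1: the elements $1,T,\psi,T\psi$ of $\Sm[T]/(T^5)$ are linearly independent.} Choose dual functionals over~$\Sm$. Their values at $\zeta$ and $\sigma$ are the coefficients of $G$ and~$S$. So the coefficients of $G$ are almost integers, and $G-S\lesssim1/H$ by~\eqref{close}. Together with~\eqref{near square}, this shows that
\[
  R(X,Y)=G(X,Y)^2-Q_1(X)Q_2(Y)
\]
has small coefficients.

The discriminant of $R$, as a quadratic in $X$, is an element of $\Sm[Y]$ that vanishes at both roots $(-y\pm\sqrt n)/d$ of~$Q_2$. These roots are not both algebraic over $\Sm$, because the square of their difference is $4n/d^2$, which is not small. So the discriminant vanishes identically. Since $R(0,0)=z^2-bc=n$, we get $R(X,0)=n(1+\gamma X)^2$ with $\gamma\in\Sm$. Writing $G(X,0)=z+hX$, we have
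\[
  cQ_1(X)=(z+hX)^2-n(1+\gamma X)^2 .
\]
Comparing discriminants gives $h=z\gamma\pm c$. Comparing coefficients of $X$ then gives
\[
  cx=zh-n\gamma=bc\gamma\pm cz .
\]
Thus $(x\mp z)/b=\gamma$ is small, contrary to~\eqref{not small}.

\smallskip
{\em Case 2: these four elements are linearly dependent.} A nontrivial relation cannot involve $1$, and it must involve $\psi$ because $y_1\ne0$. Hence $\psi\equiv y_1T/\ell$, where $\ell=1+\lambda T$ with $\lambda\in\Sm$. The expressions
\[
  U=\ell\,G(T,y_1T/\ell), \qquad Q_3=\ell^2Q_2(y_1T/\ell)
\]
are polynomials in $T$ of degree at most two. We have $U(0)=z$, and $Q_3$ has discriminant $ny_1^2$. Multiplying~\eqref{series} by $\ell^2$ gives a congruence modulo $T^5$ between polynomials of degree at most four. It is therefore an identity:
\begin{equation}\label{quartic}
  U^2-n\ell^2=Q_1Q_3 .
\end{equation}
At each of the two roots of $Q_1$ we thus have $U=\pm\sqrt n\,\ell$. At these same roots, $x+aT$ takes the two values $\sqrt n$ and $-\sqrt n$.

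Suppose first that the two signs for $U$ are opposite. Then $U=\mu Q_1+\epsilon(x+aT)\ell$ with $\mu\in\sQ$ and $\epsilon=\pm1$. Since $(x+aT)^2-n=aQ_1$, equation~\eqref{quartic} gives
\[
  Q_3=b\mu^2+2x\mu(\mu T+\epsilon\ell)+a(\mu T+\epsilon\ell)^2 .
\]
Taking discriminants, we find $\mu^2(\mu+\epsilon\lambda)^2=y_1^2$. So $\mu$ is algebraic over $\Sm$, and hence small. But setting $T=0$ in the formula for $U$ shows that $\mu=(z-\epsilon x)/b$, contrary to~\eqref{not small}.

Suppose instead that the signs agree. Then $U=\mu Q_1+s\ell$ with $s^2=n$. The coefficient of $T^2$ shows that $\mu\in\sQ$, and then the constant term shows that $s\in\sQ$. So $s$ is an ordinary integer, and $\mu=(z-s)/b$ satisfies $1\lesssim\mu\lesssim1$. Now \eqref{quartic} gives $Q_3=\mu^2Q_1+2s\mu\ell$, and taking discriminants yields
\[
  \mu^2(n\mu^2+2s\theta\mu+n\lambda^2)=ny_1^2, \qquad\text{where } \theta=\lambda x-a .
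\]
This equation shows that the almost integer $\theta$ is $\lesssim1$, hence small. It then shows that $\mu$ is algebraic over $\Sm$, hence small as well. Next,
\[
  \lambda^2b-2\lambda x+a=\frac{\theta^2-n\lambda^2}a
\]
is an almost integer that is $\lesssim1/H$, so it vanishes. Thus $\theta=s'\lambda$ with $s'=\pm s$, which says that $a=\lambda(x-s')$. Since $ab=(x-s')(x+s')$, we obtain $\lambda b=x+s'$. Together with $\mu b=z-s$, this gives either $(x+z)/b=\lambda+\mu$ or $(x-z)/b=\lambda-\mu$. Once more \eqref{not small} is contradicted.
\end{proof}

\subsection{Unfolding linked edges}

We return to ordinary integers. Recall the theorem of Szemer\'edi and Trotter~\cite{ST}: between $m$ points and $m$ lines in $\R^2$ there are $O(m^{4/3})$ incidences.

\begin{proposition}\label{unfolding prop}
For every $\ep>0$ there is an $\eta>0$ such that the following holds for all sufficiently large~$N$. Let $A$ be a set of $N$ integers in $[H,H^2]$, and let $\mathcal E$ be a nonempty set of edges within~$A$. Then some edge of $\mathcal E$ has an end at which it is linked to fewer than $N^{1/3+\ep}$ edges of~$\mathcal E$.
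\end{proposition}

\begin{proof}
Put $W=N^{1/3+\ep}$, and fix $J$ with $(1+3\ep)\big(1-(3/4)^J\big)>1$. We choose $\eta$ below in terms of~$J$. Note that $H\ge N^{1/2}$ is large. Suppose that every edge of $\mathcal E$ is linked at each end to at least $W$ edges of~$\mathcal E$.

Pick an edge $\{a_0,b_0\}\in\mathcal E$ with root $x_0$, and let $Q=a_0X^2+2x_0XY+b_0Y^2$, with bilinear form~$B$. Call a pair $(u,v)$ of vectors in $\Q^2$ a {\em frame} if $\det(u,v)=\pm1$ and $\{Q(u),Q(v)\}\in\mathcal E$. By~\eqref{identity}, the root of this edge is $|B(u,v)|$. The standard basis is a frame.

Let $(u,v)$ be a frame, and put $b=Q(v)$. Let $\{b,c\}\in\mathcal E$, with root $z$, be linked at $b$ to the edge of the frame. Then $B(u,v)+tb=\pm z$ for some rational $t$ of height at most~$H^\eta$. The vector $w=u+tv$ satisfies $\det(v,w)=\pm1$ and $B(v,w)=\pm z$, so that $Q(w)=c$ by~\eqref{identity}. We may therefore step from any frame $(u,v)$ to at least $W$ frames $(v,w)$.

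Let $\mathcal V_j$ be the set of second vectors of the frames reached from the standard basis in at most $j$ steps. For each $v\in\mathcal V_j$, the two lines $\det(v,\cdot)=\pm1$ together contain at least $W$ points of $\mathcal V_{j+1}$. Any one line arises from at most two vectors~$v$. Since $\mathcal V_j\subset\mathcal V_{j+1}$, the Szemer\'edi--Trotter theorem gives $W|\mathcal V_j|\ll|\mathcal V_{j+1}|^{4/3}$. Starting from $|\mathcal V_0|=1$, we obtain
\begin{equation}\label{growth}
  |\mathcal V_J|\gg_J W^{3(1-(3/4)^J)}=N^{(1+3\ep)(1-(3/4)^J)} .
\end{equation}

On the other hand, $Q$ maps $\mathcal V_J$ into $A$, and we claim that this map is at most four-to-one. If five vectors had the same value $m\in A$, then three of them would be pairwise nonproportional. The form $Q/m$ would be the unique quadratic form taking the value $1$ at those three. The coordinates of the vectors in $\mathcal V_J$ have height at most $2^JH^{J\eta}$. By Cramer's rule, the discriminant $n/m^2$ of $Q/m$ would then have height $\ll_J H^{c_0J\eta}$, where $c_0$ is an absolute constant. But its height is at least $H^2/|n|$. The choice $\eta=1/(c_0J)$ therefore proves the claim.

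Thus $|\mathcal V_J|\le4N$, which contradicts~\eqref{growth} when $N$ is large.
\end{proof}

\subsection{Counting the edges}

\begin{proposition}\label{interval prop}
For every $\ep>0$ there is a $\delta>0$ such that, for all $H\ge2$, any $N$ integers in $[H,H^{1+\delta}]$ span $O_\ep(N^{4/3+\ep})$ edges.
\end{proposition}

\begin{proof}
Take $\eta$ from Proposition~\ref{unfolding prop}, and then $\delta$ and $C$ from Proposition~\ref{path prop}. Put $W=N^{1/3+\ep}$, and write the number of edges as $4\Delta N$. We may assume that $N$ is large and that $\Delta\ge6W$.

By Proposition~\ref{unfolding prop}, we can remove the edges one at a time so that each has an end, its {\em head}, at which it is linked to fewer than $W$ of the edges removed later. A random choice shows that the vertices can be split into two classes $\mathcal B$ and $\mathcal C$ so that at least $\Delta N$ edges have their head in $\mathcal B$ and their other end in~$\mathcal C$. Keep only these edges, and repeatedly discard vertices of degree less than~$\Delta$. What remains is a nonempty bipartite graph of minimum degree at least $\Delta$, with $N'$ vertices and $e'\ge\Delta N'/2$ edges.

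In this graph there are at least $(\Delta-1)e'$ ordered pairs of distinct edges $\{a,b\}$, $\{b,c\}$ with $b\in\mathcal B$. Since $b$ is the head of both edges, at most $2We'$ of these pairs are linked at~$b$. Each of the other pairs extends in at least $\Delta-1$ ways to a path $a,b,c,d$. Proposition~\ref{path prop} now gives
\[
  (\Delta-1-2W)(\Delta-1)\,\frac{\Delta N'}2\le CN'^2 .
\]
Hence $\Delta^3\le8CN$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
The lower bound is~\eqref{lower bound}. For the upper bound, let $A$ be a set of $N$ positive integers. Take $\delta$ from Proposition~\ref{interval prop}, and put $\tau=\sqrt{1+\delta}$. By Lemma~\ref{unequal lemma}, there are $O_\ep(N)$ edges $a<b$ in $A$ with $a\le b^{1/\tau}$.

Every other edge has $2\le a<b<a^\tau$. It therefore lies in one of the intervals $I_j=[H_j,H_j^{1+\delta}]$, where $H_j=2^{\tau^j}$ and $j\ge0$. No integer belongs to more than three of these intervals, so the number of such edges is
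\[
  \ll_\ep\sum_j|A\cap I_j|^{4/3+\ep}\le(3N)^{4/3+\ep}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{companion thm}]
Part~(a) follows from Lemma~\ref{power lemma} on summing over~$b$. It is sharp because $a=r^3-n$ and $b=((r+a)^3-n)/a$ give arbitrarily many disjoint pairs as $r$ grows.

By~\cite[Theorem~1.1]{DKS}, every Diophantine quadruple $a<b<c<d$ satisfies
\[
  d=a+b+c+2abc+2\sqrt{(ab+1)(ac+1)(bc+1)} .
\]
In particular, $d>4abc$ and $(a+b-c-d)^2=4(ab+1)(cd+1)$. Given $d$, we have $a,b<d^{1/2}$, so Lemma~\ref{unequal lemma} leaves $O(1)$ choices for $a$ and~$b$. There are then at most two choices for~$c$. Thus each integer is the largest element of $O(1)$ quadruples, which proves~(b). The quadruples $\{r-1,r+1,4r,16r^3-4r\}$ show that this is sharp.

Finally, let $a<b<c$ be a Diophantine triple. Either $c=a+b+2\sqrt{ab+1}$, or the triple is contained in a quadruple whose largest element is~$c$; see~\cite[Lemma~2.5]{DKS}. A set of size $N$ contains at most $F_1(N)$ triples of the first kind. By the previous paragraph it contains $O(N)$ of the second kind. This proves~(c).
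\end{proof}

\section{Covolumes of tangent lattices}
\label{covolume section}

It remains to justify the reformulation of Vojta's inequality used in Section~\ref{derivation section}. We write the covolume as a product over the places of $\Q$ and estimate each factor.

\begin{proof}[Proof of Lemma~\ref{covolume lemma}]
Let $r=\dim Y$. For each $r$-element set $I\subset\{1,\dots,s\}$, let $\omega_I=\bigwedge_{i\in I}dx_i$. At a smooth point $P\in Y(\Q)$, put $m_{I,v}=\prod_{i\in I}\max\{1,|x_i|_v\}$ for each place~$v$. Then for any nonzero $\tau\in\bigwedge^rT_PY$,
\begin{equation}\label{plucker}
  V(P,T_PY)=\bigg(\sum_I\frac{|\omega_I(\tau)|^2}{m_{I,\infty}^2}\bigg)^{1/2}
  \prod_p\max_I\frac{|\omega_I(\tau)|_p}{m_{I,p}^2}.
\end{equation}
To see this, note that by the product formula the right-hand side does not depend on~$\tau$. Take $\tau$ to be the wedge of a basis of $\Lambda_P\cap T_PY$. The first factor is then the covolume. The integers $\omega_I(\tau)\prod_{i\in I}w_i^2$ have no common divisor, because the sublattice is saturated in $\Lambda_P$, and so the other factors equal~$1$.

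Let $\overline Y$ be the closure of $Y$ in $(\mathbb P^1)^s$. Choose a projective resolution $X\to\overline Y$ for which the reduced preimage $D$ of $\overline Y\setminus Y$ is a simple normal crossings divisor. We consider only points $P$ in the open subset of $Y$ over which the resolution is an isomorphism. Each $x_i$ defines a morphism $X\to\mathbb P^1$ whose poles lie in~$D$. Fix an adelic metric on $K_X$, given at the finite places by an integral model, and use the dual metric on $\bigwedge^rT_X$. Then
\[
  \sum_v\log\|\tau\|_v=h_{K_X}(P)+O(1).
\]

Near any point of $X$, either $x_i$ and $dx_i$ are regular, or $x_i^{-1}$ and $x_i^{-2}dx_i$ are. By the compactness of $X(\Q_p)$, it follows that
\[
  |\omega_I(\tau)|_p\le c_p\,m_{I,p}^2\,\|\tau\|_p
\]
for some constant $c_p$. We may take $c_p=1$ at all but finitely many primes, namely at those where the model is smooth, the metric is given by its canonical bundle, and the morphisms $x_i$ extend.

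At the real place we use a different local form. Near a pole of $x_i$, the form $dx_i/x_i$ has logarithmic poles along~$D$. So near any point of $X$, dividing $\omega_I$ by those $x_i$ with $i\in I$ that have a pole there gives a regular section of $K_X+D$. By the compactness of $X(\R)$,
\[
  |\omega_I(\tau)|\ll m_{I,\infty}\,e^{\lambda_D(P)}\|\tau\|_\infty .
\]

Inserting these bounds in~\eqref{plucker} gives
\[
  \log V(P,T_PY)\le\lambda_D(P)+h_{K_X}(P)+O(1).
\]
Let $L$ be an ample divisor on~$X$. On our open subset the inverse of the resolution is a morphism, so $h_L(P)\ll1+\log\Ht(P)$ there. The lemma now follows from Theorem~\ref{vojta thm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHP}
G.~Batta, L.~Hajdu, and A.~Pongr\'acz, ``On Diophantine graphs'', {\em J.~London Math.\ Soc.} {\bf 111} (2025).

\bibitem{bourgain}
``Bourgain's conjecture for the two-torus via Vojta's height inequality'', preprint (2026), arXiv:2612.21341.

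\bibitem{BG}
Y.~Bugeaud and K.~Gyarmati, ``On generalizations of a problem of Diophantus'', {\em Illinois J.\ Math.} {\bf 48} (2004), 1105--1115.

\bibitem{CHM}
L.~Caporaso, J.~Harris, and B.~Mazur, ``Uniformity of rational points'', {\em J.~Amer.\ Math.\ Soc.} {\bf 10} (1997), 1--35.

\bibitem{dujella}
A.~Dujella, ``On the number of Diophantine $m$-tuples'', {\em Ramanujan J.} {\bf 15} (2008), 37--46.

\bibitem{DKS}
A.~Dujella, M.~Kazalicki, and S.~Slijep\v cevi\'c, ``Determinants and the regularity of Diophantine quadruples'', preprint (2026), arXiv:2612.32603.

\bibitem{GT}
B.~Green and T.~Tao, ``The primes contain arbitrarily long arithmetic progressions'', {\em Ann.\ of Math.} {\bf 167} (2008), 481--547.

\bibitem{HTZ}
B.~He, A.~Togb\'e, and V.~Ziegler, ``There is no Diophantine quintuple'', {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 371} (2019), 6665--6709.

\bibitem{manin}
``Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces'', preprint (2026), arXiv:2612.37749.

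\bibitem{MS}
G.~Martin and S.~Sitar, ``Erd\H os--Tur\'an with a moving target, equidistribution of roots of reducible quadratics, and Diophantine quadruples'', {\em Mathematika} {\bf 57} (2011), 1--29.

\bibitem{OAI}
OpenAI, preprint and formalization of Vojta's truncated height inequality for points of bounded degree (2026), Theorem~A; formal declaration \texttt{OAI.NumberTheory.Vojta.truncated\_height\_inequality}. Cited here through~\cite[Appendix~A]{manin}.

\bibitem{pasten}
H.~Pasten, ``Arithmetic derivatives through geometry of numbers'', {\em Canad.\ Math.\ Bull.} {\bf 65} (2022), 906--923.

\bibitem{ST}
E.~Szemer\'edi and W.~T.~Trotter, ``Extremal problems in discrete geometry'', {\em Combinatorica} {\bf 3} (1983), 381--392.

\bibitem{vojta}
P.~Vojta, {\em Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Mathematics 1239, Springer, Berlin (1987).

\bibitem{vojta2}
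P.~Vojta, ``Diophantine approximation and Nevanlinna theory'', in {\em Arithmetic Geometry}, Lecture Notes in Mathematics 2009, Springer, Berlin (2011), 111--224.

\end{thebibliography}
\end{document}
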